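\documentclass{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assertion}{Assertion}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\mn}{{\vee}}
\newcommand{\mx}{{\wedge}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cL}{\mathcal L}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}\quad}

\begin{document}

\title{A short proof of the Heath--Kobayashi search theorem for thin positions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that the search method of Heath and Kobayashi finds a thin position of every non-split link.
\end{abstract}

\maketitle

\section{Introduction}

Gabai \cite{G} defined thin position in 1987 by minimizing the width of a link, but the definition does not say how to find a minimizer. Thompson \cite{Th} showed that a thin position is a bridge position unless the exterior contains an essential meridional planar surface. Heath and Kobayashi \cite{HK1} derived an essential tangle decomposition from a thin position, Wu \cite{Wu} proved that a thinnest thin level is itself essential, and Bachman \cite{B} found as many non-parallel essential surfaces as there are thin levels. In \cite{HK2}, Heath and Kobayashi went in the opposite direction. They proved that a thin position can always be found by cutting the link along suitable essential spheres, putting each piece in a minimal bridge position, and placing the pieces one above another. This note gives a short proof of their theorem (Theorem~\ref{main}).

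The proof in \cite{HK2}, the only one we know, keeps the link and all the spheres in one picture. It imports from \cite{HK1} a compression procedure with eight cases, together with the properties that the procedure preserves, and then follows the pieces backwards through the cases. We instead give each piece its own picture. A compression then amounts to erasing some strands, and a piece without minima or without maxima can be absorbed by a neighbor. Neither operation increases the width, and a decomposition of least complexity is one that the search examines. No result of \cite{HK1,HK2}, and no other theorem about thin position, is used. We also check that the spheres are non-parallel and have few enough punctures, two points left implicit in \cite{HK2}.

Several ideas come from earlier work. Compressing the thin levels is the plan of \cite{Th,HK1}. Signed vertex graphs, cocoons, compatible orders and the case $U=S^3$ of Proposition~\ref{assemble} are from \cite{HK2}. Our proof of that proposition is in the spirit of the reimbeddings of Scharlemann and Schultens \cite{SS}. Erasing strands is a variant of Wu's observation \cite[Lemma~2]{Wu}, also used by Tomova \cite{To}, that the two sides of a compressing disk can be separated without changing heights. It does the job for which \cite{B} uses Haken's lemma. Trees of pieces with bridge surfaces, and moves that combine adjacent pieces, appear in the work of Hayashi and Shimokawa \cite{HS}, Taylor and Tomova \cite{TT}, and He and Taylor \cite{HT}, where the quantities minimized over such trees differ from Gabai's width.

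\section{Preliminaries}

Throughout, $L$ is a non-split link in $S^3$, with exterior $E(L)$ and bridge index $n$. We work in the PL category, and embeddings and homeomorphisms of $3$-manifolds preserve orientation. We use four classical facts.

\begin{enumerate}
\item[(F1)] A $2$-sphere in $S^3$ bounds a ball on each side. Hence any embedding of a ball $N\subset S^3$ into $S^3$ extends to a homeomorphism of $S^3$. Every homeomorphism of $S^3$ is isotopic to the identity.
\item[(F2)] Two orientation-preserving embeddings of a finite disjoint union of disks in a connected oriented surface without boundary are ambient isotopic, with compact support.
\item[(F3)] If a ball $X$ is attached to a $3$-manifold $M$ along a disk, there is a homeomorphism $M\to M\cup X$ that is the identity outside any prescribed neighborhood of the disk.
\item[(F4)] (Waldhausen \cite[Proposition~3.1 and Corollary~3.2]{Wa}.) Let $P$ be a compact connected orientable surface with boundary, and let $Y=(P\times1)\cup(\partial P\times I)$. A connected, orientable, incompressible surface in $P\times I$ whose boundary lies in the interior of $Y$ is parallel to a subsurface of $Y$.
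\end{enumerate}

A sphere $S$ meeting $L$ transversely is called compressible, boundary-parallel, or parallel to another such sphere if this is true of $S\cap E(L)$ in $E(L)$. It is \emph{essential} if it is neither compressible nor boundary-parallel.

\head{Words and width}
Identify $S^3$ minus two poles with $S^2\times\mathbb R$, and let the height be the second coordinate. A compact $1$-manifold in $S^2\times\mathbb R$ is \emph{generic} if it is strictly monotone apart from finitely many interior minima and maxima, all at different heights. Its \emph{word} lists these from bottom to top, with $\mn$ for a minimum and $\mx$ for a maximum. A \emph{position} of $L$ is a generic link isotopic to $L$.

For a word $W$ put
\[
w(W)=\sum_V 2\bigl(\#\{\mn\text{ in }V\}-\#\{\mx\text{ in }V\}\bigr),
\]
where $V$ runs over the initial segments of $W$. If $W$ is the word of a position of $L$, the terms count the points of the link on successive regular levels, and $w(W)$ is the \emph{width} of the position. A position of least width is \emph{thin}. A \emph{thin level} is a level sphere between the two critical points of a subword $\mn\mx$ read backwards, that is, just above a maximum and just below a minimum.

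An \emph{exchange} replaces a subword $\mn\mx$ by $\mx\mn$. It lowers $w$ by $4$. Write $W'\le W$ if $W'$ is obtained from $W$ by zero or more exchanges. This holds whenever $W'$ is obtained by moving letters $\mx$ to the left or letters $\mn$ to the right.

\head{Signed regions}
A \emph{signed region} is a compact connected $3$-manifold $C\subset S^3$ whose boundary, possibly empty, consists of spheres, each of which meets $L$, is transverse to $L$, and is labelled positive or negative. Collapsing each complementary ball to a vertex turns $L\cap C$ into a \emph{signed vertex graph} $G(C)$. In \cite{HK2} such a graph is positioned with its positive vertices at a common height above everything else, and its negative vertices likewise below. We use the same positions with the vertices thickened.

A \emph{position} of $C$ is an embedding $C\to S^3$, together with a slab $S^2\times[s,t]$, with the following properties.
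\begin{enumerate}
\item Each positive sphere bounds a complementary ball of the form $F\times[t,t+1]$, and each negative sphere one of the form $F\times[s-1,s]$, where $F\subset S^2$ is a disk depending on the sphere. We call this ball the \emph{can} of the sphere. The disk in which it meets the slab is the \emph{face}.
\item $L\cap C$ is generic and properly embedded in the slab, with its endpoints in the interiors of the faces.
\end{enumerate}
Coning the endpoints on each face to a point in its can gives a position of $G(C)$ with the same word. Removing regular neighborhoods of the vertices reverses this.

A \emph{bridge position} is a position whose word has the form $\mn^a\mx^b$, with $a,b\ge0$. If $L$ has $p$ points on the negative spheres and $q$ on the positive ones, then $p+2a=q+2b$. Half of this number is the \emph{bridge number}. Its least value is the \emph{bridge index} of $G(C)$, and a bridge position attaining it is \emph{minimal}. Since $a-b$ is fixed, all minimal bridge positions of $C$ have the same word $\mn^a\mx^b$, and any other bridge position has word $\mn^{a+k}\mx^{b+k}$ with $k>0$.

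\begin{remark}\label{face}
Given a position of $C$ and a sphere $S\subset\partial C$, any disk $F\subset S$ containing $S\cap L$ in its interior can be made the face of $S$, without moving $L\cap C$ or the other spheres. Indeed, the disks complementary to $F$ and to the given face are isotopic in $S\setminus L$, by (F2). Extend the isotopy over a collar of $S$ in which $L$ is vertical, and precompose the position with the resulting homeomorphism of $C$.
\end{remark}

\head{Stacks}
A \emph{signed system} $\cS$ is a union of $m\ge0$ disjoint spheres, each meeting $L$ and transverse to it, with one side of each labelled positive and the other negative. It cuts $S^3$ into $m+1$ signed regions, its \emph{pieces}. An order $C_0,\dots,C_m$ of the pieces is \emph{compatible} if, for every sphere, the piece in which it is positive precedes the piece in which it is negative.

A \emph{stack} consists of a signed system, a compatible order, and a bridge position of each piece. The spheres need not be essential, and the positions of different pieces are unrelated. The \emph{word} of the stack is $W_0W_1\cdots W_m$, where $W_j$ is the word of $C_j$.

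\begin{proposition}\label{assemble}
In any stack, a connected union $U$ of pieces, with the inherited signs, has a position whose word is the product, in order, of the words of those pieces. In particular, taking $U=S^3$, the word of a stack is the word of a position of $L$.
\end{proposition}

\begin{proof}
Renumber the pieces in $U$ as $C_0,\dots,C_k$, keeping their order. By Remark~\ref{face}, we may assume that each sphere interior to $U$ has the same face on both sides.

In the slab of $C_j$, choose a monotone arc from bottom to top that misses $L$ and the faces, and remove a thin neighborhood of it. What remains is a ball $R_j\subset C_j$, the \emph{cocoon}, which contains $L\cap C_j$ and meets $\partial C_j$ exactly in the faces. By a level-preserving isotopy it has the form $\Delta\times[s,t]$, for a fixed disk $\Delta\subset S^2$. The faces of positive spheres lie in its top and those of negative spheres in its bottom.

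In the original $S^3$, let $N$ be the union of the cocoons and the balls complementary to $U$. These balls are glued along faces in the pattern of a tree, because every sphere separates $S^3$. So $N$ is a ball. We now embed it in a new way.

Place $R_j$ at $\Delta\times[2j+1,2j+2]$, inside the slab $S^2\times[0,2k+3]$, by rescaling heights. A face $F$ interior to $U$ appears on the top of one cocoon and, by compatibility, on the bottom of a higher one. Join the two copies by a level-preserving tube $F\times I$ whose ends are the two given embeddings of $F$. From each face in $\partial U$, run such a tube to the top or bottom of the slab, according to its sign, and put a can on the end.

The tubes can be chosen disjoint from each other and, except at their ends, from the cocoons. To do this, let them pass each cocoon vertically, outside $\Delta$, and use the trace of an isotopy given by (F2) in each gap between cocoons. The orientations agree because, on every copy of a face, the normal from the positive side to the negative side points upwards.

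Inserting the products $(F,F\cap L)\times I$ along the faces does not change the homeomorphism type of $(N,L\cap U)$. So we have an embedding of $N$ that takes the complementary balls to the cans, and takes $L\cap U$ to the strands in the cocoons together with monotone arcs in the tubes. By (F1) it extends to a homeomorphism of $S^3$ isotopic to the identity. The restriction to $U$ is the required position.
\end{proof}

\section{Essential decompositions from thin positions}

\subsection{Two deformations of a stack}

Define the \emph{complexity} of a stack to be
\[
\sum_{S}\bigl(|S\cap L|-1\bigr),
\]
summed over its spheres. Each term is positive, since $|S\cap L|$ is even and nonzero.

\begin{assertion}\label{merge}
If a stack with word $W$ has a piece with no minimum or with no maximum, then there is a stack of smaller complexity with word $W'\le W$.
\end{assertion}

\begin{proof}
By symmetry, suppose that $C_j$ has no minimum, so $W_j=\mx^b$ with $b\ge0$. The lowest point of $L\cap C_j$ then lies on a negative sphere. Among the pieces adjacent to $C_j$ along its negative spheres, let $C_i$ be the last in the order. Note that $i<j$.

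Delete the sphere between $C_i$ and $C_j$. By Proposition~\ref{assemble}, the new piece $C_i\cup C_j$ has a position with word $W_i\mx^b$, and this is a bridge position. Give the new piece the place of $C_i$ in the order. The order is compatible, since the other neighbors of $C_j$ precede $C_i$ if they lie across negative spheres, and follow $C_j$ if they lie across positive ones. The complexity has dropped, and the word has changed only by moving $\mx^b$ to the left.
\end{proof}

\begin{assertion}\label{split}
If a stack with word $W$ has a compressible sphere, then there is a stack of smaller complexity with word $W'\le W$.
\end{assertion}

\begin{proof}
By the usual innermost disk argument, some sphere $S$ has a compressing disk $D$ with $D\cap\cS=\partial D$. Let $C$ be the piece containing $D$, and $B$ the piece on the other side of $S$. Transfer a $2$-handle $N(D)$, disjoint from $L$, from $C$ to $B$. This replaces $B$ by $B^*=B\cup N(D)$, replaces $C$ by two pieces $C'$ and $C''$, and replaces $S$ by spheres $S'\subset\partial C'$ and $S''\subset\partial C''$, which inherit its signs. Both spheres meet $L$, because $\partial D$ is essential in $S\cap E(L)$. The complexity drops by one. It remains to position and order the new pieces.

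\emph{The pieces $C'$ and $C''$.} View $C$ in its given position. The copy of $D$ in $\partial C'$ cuts the ball complementary to the can of $S$ into two balls. Let $X$ be the one that does not contain $C'$. Then $C'\cup X$ is the closed complement of the can of $S$ and the cans of $\partial C'\setminus S'$. By (F3), there is a homeomorphism $C'\to C'\cup X$ that fixes $L\cap C'$ and $\partial C'\setminus S'$ pointwise. This is a bridge position of $C'$: it is the old picture with the strands and cans inside $X$ erased. Treat $C''$ in the same way. If $C$ has word $\mn^a\mx^b$, the new words are $\mn^{a'}\mx^{b'}$ and $\mn^{a''}\mx^{b''}$, where $a'+a''=a$ and $b'+b''=b$.

\emph{The piece $B^*$.} Now view $B$ in its given position. Choose a small disk in $S\setminus L$ that meets $\partial D$ in one arc. By Remark~\ref{face}, we may take the complementary disk $F$ as the face of $S$, so that $\alpha=F\cap\partial D$ is a single arc. After straightening the remaining arc of $\partial D$ within the unpunctured disk $S\setminus F$, we have $\partial D=\partial(\alpha\times I)$ on the can $F\times I$. Extend the embedding of $B$ by sending $N(D)$ to $N(\alpha)\times I$, where $N(\alpha)$ is a thin band about $\alpha$ in $F$. This cuts the can into two cans and does not move $L\cap B$. So $B^*$ has a bridge position with the same word as $B$.

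Put $B^*$ in the place of $B$, and put $C',C''$ consecutively in the place of $C$. This order is compatible, as no sphere lies between $C'$ and $C''$. The only change in the word is that $\mn^a\mx^b$ becomes $\mn^{a'}\mx^{b'}\mn^{a''}\mx^{b''}$, which moves $\mx^{b'}$ to the left.
\end{proof}

\subsection{From a thin position to a stack of least complexity}

Fix a thin position of $L$, with word $W$. Choose one thin level for each occurrence of $\mx\mn$ in $W$. Each of these spheres meets $L$, since $L$ is non-split. Label their lower sides positive, and order the pieces by height. In each piece all minima lie below all maxima.

On each boundary sphere of a piece, choose a disk containing the points of $L$ in its interior, and erect a can on it outside the piece. The rest of the complementary ball is a ball attached to the piece along a disk missing $L$, and we absorb it by (F3). This gives each piece a bridge position without moving its strands. Thus there is a stack with word $W$.

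\begin{assertion}\label{least}
A stack of least complexity among those with word $W$ has the following properties.
\begin{enumerate}
\item Every piece has both a minimum and a maximum, and every sphere is incompressible.
\item Every piece is in a minimal bridge position.
\item No sphere is boundary-parallel, and no two spheres are parallel.
\item Every sphere meets $L$ in at most $2n-4$ points.
\end{enumerate}
\end{assertion}

\begin{proof}
By Proposition~\ref{assemble} and thinness, the word $W'$ of any stack satisfies
\begin{equation}\tag{$*$}
w(W')\ge w(W).
\end{equation}

(1) Otherwise Assertion~\ref{merge} or~\ref{split} gives a stack of smaller complexity with word $W'\le W$. Every exchange lowers $w$, so $(*)$ forces $W'=W$. This contradicts the choice of the stack.

(2) Replacing a non-minimal bridge position by a minimal one deletes a subword $\mn^k\mx^k$ of $W$, with $k>0$. This removes $2k$ nonnegative terms, not all zero, from the sum $w(W)$ and leaves the other terms unchanged. That contradicts $(*)$.

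(3) Suppose that a component $P$ of $\cS\cap E(L)$ is parallel, through a product $Q=P\times I$ with $P=P\times0$, to another component or to an annulus in $\partial E(L)$. Among all such products, choose $Q$ to have the fewest components of $\cS\cap E(L)$ inside it. Any component inside $Q$ is incompressible by (1) and is bounded by meridians. By (F4), it is parallel within $Q$ either to an annulus in $\partial E(L)$ or to the component $P\times1$. Either case contradicts the choice of $Q$. So there is no such component, and $Q=C\cap E(L)$ for a single piece $C$.

It follows that $(C,L\cap C)$ is either $(S^2,\text{points})\times I$ or a ball with one unknotted arc. Thus $G(C)$ is a planar graph consisting of two vertices joined by parallel edges, or of one loop. If it has two vertices of opposite signs, it can be drawn with monotone edges. If all its vertices are negative, it can be drawn as nested arches with no minima, and if all are positive, with no maxima. In each case the minimal bridge positions of $C$ lack minima or lack maxima. This contradicts (1) and (2).

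(4) Let a sphere $S$ meet $L$ in $2k$ points. The piece in which $S$ is positive has a maximum, so its bridge number is at least $k+1$. Hence some level meets the position of Proposition~\ref{assemble} in at least $2k+2$ points. The terms of $w(W)$ therefore include
\[
2,\ 4,\ \dots,\ 2k,\ 2k+2,\ 2k,\ \dots,\ 4,\ 2,
\]
whose sum is $2(k+1)^2$. There are further positive terms, because there are at least two pieces and so, by (1), $W$ contains $\mx\mn$. An $n$-bridge position of $L$ has width $2n^2$. Thus $2(k+1)^2<w(W)\le2n^2$, which gives $k\le n-2$.
\end{proof}

\section{Main result}

We now state the search method of \cite[Section~4]{HK2}. It takes the following data as known.

\head{Assumption 1} The bridge index $n$ of $L$.

\head{Assumption 2} A list, up to isotopy, of all systems of disjoint, essential, mutually non-parallel spheres, each meeting $L$ in at most $2n-2$ points.

\head{Assumption 3} For each system of $m$ spheres on the list and each of the $2^m$ ways to sign it, the bridge indices of the graphs $G(C)$ of its pieces.

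\medskip
For each of these signed systems, choose any minimal bridge position of each piece. For each compatible order, form a position of $L$ in which the cocoons occupy disjoint intervals of heights, in that order, and are joined by monotone arcs. Proposition~\ref{assemble} constructs such a position. However it is constructed, its word is the product, in order, of the words of the pieces. Let $\cL$ consist of these positions together with one $n$-bridge position of $L$.

\begin{theorem}\label{main}
For every non-split link $L$, and for all choices made above, $\cL$ contains a thin position of $L$. More precisely, every thin position of $L$ has the same word as some member of $\cL$.
\end{theorem}

\begin{proof}
Let $W$ be the word of a thin position, and take a stack as in Assertion~\ref{least}. If it has no spheres, then $W=\mn^n\mx^n$ by (2), and this is the word of the $n$-bridge position in $\cL$.

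Otherwise, by (1), (3) and (4), its system is on the list of Assumption~2. With the signs and the order of the stack, this system yields a member of $\cL$. The bridge positions used for that member are minimal, and by (2) so are those of the stack. Hence corresponding pieces have equal words, and the member has word $W$. Its width is $w(W)$, so it is thin.
\end{proof}

\begin{remark}\label{shorter}
The proof shows that the search can be shortened. The bound $2n-2$ may be replaced by $2n-4$, and a signed system may be discarded unless the minimal bridge position of every piece has both a minimum and a maximum. In particular, the pieces without critical points allowed in \cite[Assertion~4]{HK2} are never needed.
\end{remark}

\begin{remark}
By Assertion~\ref{least}(1), the number of spheres in the stack equals the number of occurrences of $\mx\mn$ in $W$. So a thin position with $m$ thin levels yields $m$ disjoint, non-parallel, essential meridional planar surfaces. For non-split links, this recovers the theorems of Thompson \cite{Th} and Bachman \cite{B}.
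\end{remark}

\section{Example}

The bound $2n-4$ in Remark~\ref{shorter} is attained. Let $L=K_1\# K_2$, where $K_1$ and $K_2$ are nontrivial $2$-bridge knots. Schubert \cite{Sch} proved that bridge index minus one is additive under connected sum, so $n=3$. Every bridge position of $L$ therefore has width at least $18$.

Sign the summing sphere so that the two graphs are $K_1$ with one positive vertex and $K_2$ with one negative vertex. Take $2$-bridge positions of both knots, with the vertices at the highest point of $K_1$ and the lowest point of $K_2$. The resulting stack has word $(\mn\mn\mx)(\mn\mx\mx)$, so $L$ has a position of width $2+4+2+4+2=14$. Hence no thin position is a bridge position, and the search must use a sphere with $2=2n-4$ punctures.

\end{document}
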